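\documentclass[10pt,aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Detecting and protecting any bipartite pure state with a nearly minimal entangled meter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two distant parties can test a shared state without destroying it if they spend an entangled meter. We determine how large this meter must be for an arbitrary bipartite pure target, when the target has to pass with certainty and come out unchanged. Let $\Lambda_r$ be the sum of its $r$ largest squared Schmidt coefficients. With a meter of Schmidt rank $K$, some separable state passes with probability at least $\Lambda_1/\Lambda_K$, and some orthogonal state passes with probability at least $\max_r\Lambda_r(1-\Lambda_{Kr})/[(1-\Lambda_r)\Lambda_{Kr}]$. We construct nonlocal measurements that reach each bound within $\delta$ using $5\log_2(1/\delta)+10$ additional ebits, in any dimension. For $n$ copies of a partially entangled state, the optimal cost of verification with error $\epsilon$ is $2\sqrt{nV}\,\cN^{-1}[1/(1+\sqrt\epsilon)]+o(\sqrt n)$ ebits, where $V$ is the variance of the entanglement spectrum and $\cN$ is the normal distribution function. The meter is then a vanishing fraction of the entanglement that it certifies and protects.
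\end{abstract}

\maketitle

\section{Introduction}

Entangled pairs distributed over a network have to be checked, and the usual checks destroy them. Tomography, Bell tests, entanglement witnesses (EWs) \cite{Guhne}, and state verification with local measurements \cite{Pallister,Li,Yu} all end by measuring each subsystem. The pair that is finally used is one that was never examined.

Nondemolition measurements avoid this problem \cite{Liu}, but distant parties need an entangled meter to perform them. Matsunaga and Ho \cite{MH} combined such a measurement with a variational entanglement witness (VEW). Their scheme spends two Bell pairs to read $ZZ$ and $XX$ on the state $\cos\theta|00\ra+e^{i\phi}\sin\theta|11\ra$. It has three limitations. The meter holds more entanglement than the state under test. The concurrence changes from $|\sin2\theta|$ to $|\cos\phi\sin2\theta|$, so the protection is partial. Finally, the VEW is traceless, and is therefore negative on some separable states unless it vanishes.

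Much is known for maximally entangled targets. Hashing and purity testing \cite{Ambainis,Barnum}, quantum expanders \cite{Aharonov}, and collective counter gates \cite{Miguel,Riera} check many Bell pairs while consuming few, and an error $\epsilon$ costs $O(\log(1/\epsilon))$ ebits. The cost of nondestructive discrimination has also been studied for sets of maximally entangled states \cite{Lim,Bilash} and for pairs of GHZ states \cite{Das}. These constructions use local symmetries of the states.

A general target has few such symmetries. Harrow and Leung \cite{HL} measure the projector onto any pure state with little communication, but they need trusted copies of that state, which carry more entanglement than the input. Closest to our work, Anshu, Harrow, and Soleimanifar \cite{AHS} bound from below the communication needed for this measurement when Bell pairs are free. Their bound is a smoothed entanglement spread \cite{HW,CH}, which is of order $\sqrt n$ for $n$ copies. To our knowledge, the entanglement that a nondestructive test must consume has not been determined for a general target.

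In this paper, we determine it for every bipartite pure state, up to an additive term that depends only on the accuracy. The target is preserved exactly, no trusted copy of it is needed, and the resulting witness is valid on all separable states.

Concretely, we first define protecting tests and state the optimal errors. We obtain the lower bounds from the post-measurement state. We then give a nonlocal measurement framework that turns a classical coupling of the Schmidt distribution with itself into a protecting test, and we construct couplings that match the bounds. This construction is the main technical step. Finally, we derive the exact leading cost for many copies and the exact errors for maximally entangled targets.

\section{Results}

\subsection{Protecting tests and VEW}

Alice and Bob hold an unknown state $\rho$ on $\mathbb C^d\otimes\mathbb C^d$, $d\ge2$, which should be
\begin{align}
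|\psi\ra=\sum_{i=1}^d\sqrt{\lambda_i}\,|ii\ra,\qquad \lambda_1\ge\dots\ge\lambda_d>0 .
\end{align}
If the local spaces are larger, each party first checks locally for the support of $|\psi\ra$. We write $\psi=|\psi\ra\la\psi|$ and $\Lambda_r=\lambda_1+\dots+\lambda_r$, with $\Lambda_r=1$ for $r\ge d$. We use $\log$ for base two.

The parties also hold a trusted meter, a pure state of Schmidt rank at most $K$, which they use up. Its cost is $\log K$ ebits. By local operations and classical communication (LOCC), they reach the verdict pass or fail. Let $\cE(\rho)=\sum_\nu M_\nu\rho M_\nu^\dagger$ be the pass branch, and let $\Omega=\sum_\nu M_\nu^\dagger M_\nu$. We call the procedure a \emph{protecting test} if
\begin{align}\label{eq:protect}
\cE(\psi)=\psi ,
\end{align}
that is, if the target always passes and is returned unchanged. Its detection error and verification error are
\begin{align}
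\alpha=\max_{\sigma\ \mathrm{separable}}\Tr[\Omega\sigma],\qquad
\beta=\max_{v\perp\psi,\ \|v\|=1}\la v|\Omega|v\ra .
\end{align}
Their infima over all protecting tests with a meter of rank at most $K$ are denoted by $\alpha_K$ and $\beta_K$.

Every test defines a witness $\mathcal W=\alpha\bm I-\Omega$. It is nonnegative on all separable states, it is read from the pass frequency, and it takes the value $\alpha-1$ on the target. Finding $\alpha_K$ is thus the VEW problem with the constraint imposed on all separable states.

The error $\beta$ describes a stronger task. Since $\Omega\le\bm I$, Eq.~\eqref{eq:protect} gives $\Omega|\psi\ra=|\psi\ra$. Hence the fidelity $F=\la\psi|\rho|\psi\ra$ obeys
\begin{align}\label{eq:pass}
F\le\Tr[\Omega\rho]\le F+\beta(1-F).
\end{align}
A test with small $\beta$ therefore measures the projector witness $\lambda_1\bm I-\psi$ \cite{Guhne} with bias at most $\beta$.

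Our main result is expressed through the odds ratio
\begin{align}\label{eq:s}
s_K=\max_{1\le r<d}\ \frac{\Lambda_r}{1-\Lambda_r}\cdot\frac{1-\Lambda_{Kr}}{\Lambda_{Kr}} .
\end{align}

\begin{theorem}\label{th:main}
For every $|\psi\ra$ and every integer $K\ge1$,
\begin{align}\label{eq:lower}
\alpha_K\ge\frac{\lambda_1}{\Lambda_K},\qquad \beta_K\ge s_K .
\end{align}
For every $0<\delta<1$ and every integer $K'\ge(4/\delta)^5K$,
\begin{align}\label{eq:upper}
\alpha_{K'}\le\frac{\lambda_1}{\Lambda_K}+\delta,\qquad \beta_{K'}\le s_K+\delta .
\end{align}
\end{theorem}

The two sides differ by $5\log(1/\delta)+10$ ebits, whatever the dimension and the state. We show in Sec.~\ref{sec:max} that an overhead of order $\log(1/\delta)$ cannot be avoided.

The cost depends on how the spectrum is spread. For $|\Phi_d\ra=\sum_i|ii\ra/\sqrt d$ we have $s_K\le1/K$ in every dimension. For $(|00\ra+|\Phi_D\ra)/\sqrt2$, with the two terms on orthogonal supports, we have $s_K\ge(D-K+1)/(D+K-1)$, so $K$ must be of order $D$. This agrees with the behavior of these two examples in Refs.~\cite{HL,AHS}.

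\subsection{Post-measurement state and lower bounds}

Equation~\eqref{eq:protect} implies $M_\nu|\psi\ra=c_\nu|\psi\ra$ with $\sum_\nu|c_\nu|^2=1$. For any vector $|v\ra$,
\begin{align}
\la\psi|v\ra=\la\psi|\Omega|v\ra=\sum_\nu c_\nu^*\la\psi|M_\nu|v\ra .
\end{align}
The Cauchy--Schwarz inequality then gives $\la\psi|\cE(\rho)|\psi\ra\ge F$. The fidelity $F'$ of the state left after a pass therefore satisfies
\begin{align}\label{eq:fid}
F'\ge\frac{F}{\Tr[\Omega\rho]}\ge\frac{F}{F+\beta(1-F)} .
\end{align}
Thus, passing a protecting test never lowers the fidelity of an imperfect input. It multiplies the odds $F/(1-F)$ by at least $1/\beta$.

The meter limits this gain. We use a rank-counting argument of the kind familiar from approximate ground state projectors \cite{ALV,AHS}. After resolving all local outcomes and discarded systems, each Kraus operator has the form
\begin{align}\label{eq:rank}
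M_\nu=\sum_{k=1}^K A_{\nu k}\otimes B_{\nu k},
\end{align}
with one term per Schmidt vector of the meter. Take the input proportional to $\sum_{i\le r}\sqrt{\lambda_i}|ii\ra$, which has $F=\Lambda_r$. The output is a mixture of vectors of Schmidt rank at most $Kr$. By the Eckart--Young theorem, $F'\le\Lambda_{Kr}$.

For $r=1$ the input is a product state, and Eq.~\eqref{eq:fid} gives $\alpha\ge\lambda_1/\Lambda_K$. For general $r$ it gives
\begin{align}
\Lambda_{Kr}\ge\frac{\Lambda_r}{\Lambda_r+\beta(1-\Lambda_r)},
\end{align}
which rearranges to $\beta\ge s_K$ after maximizing over $r$. This proves Eq.~\eqref{eq:lower}. The proof also covers separable operations in place of LOCC.

\subsection{Nonlocal measurement framework}\label{sec:frame}

A \emph{coupling} is a nonnegative $d\times d$ matrix $P$ with $\sum_jP_{ij}=\lambda_i$ and $\sum_iP_{ij}=\lambda_j$. Its \emph{degree} is the largest number of nonzero entries in a row. Alice and Bob use shared randomness to draw a coupling of degree at most $L\le d$. For each $i$, they list $L$ distinct indices $j(i,s)$, $s\in\mathbb Z_L$, that include every $j$ with $P_{ij}>0$.

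They use two meters, $\mathrm M_1=|\Phi_m\ra$ and $\mathrm M_2=|\Phi_L\ra$, of total rank $mL$, and proceed as follows.

(i) They draw independent uniform signs $t_i$, and both apply $|i\ra\mapsto t_i|i\ra$.

(ii) They draw a uniformly random function $h:\{1,\dots,d\}\to\mathbb Z_m$. Each adds $h$ of the system index to the local half of $\mathrm M_1$ and measures that half. The test fails if the outcomes differ.

(iii) Alice applies
\begin{align}
|i\ra\mapsto|i\ra\sum_s\sqrt{P_{i,j(i,s)}/\lambda_i}\,|s\ra
\end{align}
and uses $\mathrm M_2$ to give Bob a coherent copy of $s$. Both apply $|i\ra|s\ra\mapsto|i\ra|j(i,s)\ra$.

(iv) Bob measures his old register $i$ in the Fourier basis, and Alice corrects the resulting phase on hers.

(v) Controlled on $j$, Alice checks whether her old register is in the state $|\chi_j\ra=\sum_i\sqrt{P_{ij}/\lambda_j}\,|i\ra$. If it is, the test passes, and the two $j$ registers are the output.

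Step (ii) generalizes the $ZZ$ meter of Ref.~\cite{MH} and is a form of hash-and-compare \cite{Ambainis}. The copying and erasing in steps (iii) and (iv) are standard \cite{Eisert}.

On the subspace $\mathcal D=\mathrm{span}\{|ii\ra\}$, a pass applies
\begin{align}\label{eq:M}
M_P=\sum_{i,j}\frac{P_{ij}}{\sqrt{\lambda_i\lambda_j}}\,|jj\ra\la ii| ,
\end{align}
the matrix that also underlies Szegedy's quantum walk \cite{Szegedy}. The column sums of $P$ give $M_P|\psi\ra=|\psi\ra$, so the test is protecting for every coupling. With respect to $\mathcal D\oplus\mathcal D^\perp$,
\begin{align}\label{eq:Omega}
\Omega=\E\big[M_P^\dagger M_P\big]\oplus\Omega_\perp,\qquad 0\le\Omega_\perp\le\bm I/m .
\end{align}
These statements are derived in Appendix~\ref{appA}.

The problem is now classical: we need couplings of small degree under which $j$ is weakly correlated with $i$. Appendix~\ref{appB} constructs them for $\beta$, and Appendix~\ref{appC} gives a simpler family for $\alpha$. Together they prove Eq.~\eqref{eq:upper}.

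The framework also shows that one ebit gives a nontrivial test of every entangled pure state. Choose at random one of three tests: $m=2$ with the diagonal coupling, or $m=1$ with one of the partitions $\{1,2\},\{3,4\},\dots$ and $\{1\},\{2,3\},\dots$. For a partition, use
\begin{align}\label{eq:block}
P_{ij}=\lambda_i\lambda_j/\lambda(B)\quad\text{for $i,j$ in the same block $B$},
\end{align}
and zero otherwise, where $\lambda(B)=\sum_{i\in B}\lambda_i$. Then $M_P$ projects onto the span of the restrictions of $|\psi\ra$ to the blocks. Only $|\psi\ra$ passes all three tests with certainty, so $\beta_2<1$ and $\alpha_2<1$. Without a meter, Eq.~\eqref{eq:lower} gives $\alpha_1=\beta_1=1$.

\subsection{Many-copy case}

Let $H=-\sum_i\lambda_i\log\lambda_i$ and $V=\sum_i\lambda_i(\log\lambda_i+H)^2$, and let $\cN$ be the standard normal distribution function. Let $C_n(\epsilon)$ be the least cost $\log K$ of a protecting test for $|\psi\ra^{\otimes n}$ with $\beta\le\epsilon$. The input may be arbitrarily entangled across the copies.

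\begin{theorem}\label{th:iid}
If $V>0$ and $0<\epsilon<1$, then
\begin{align}\label{eq:iid}
C_n(\epsilon)=2\sqrt{nV}\,\cN^{-1}\!\Big(\frac1{1+\sqrt\epsilon}\Big)+o(\sqrt n).
\end{align}
The same formula holds if Eq.~\eqref{eq:protect} is relaxed so that the probability of passing and returning the target only has to tend to one.
\end{theorem}

The proof is in Appendix~\ref{appD}. The protected state carries $nH$ ebits, so the relative cost vanishes as $n^{-1/2}$. The second statement shows that exact protection is free at this order. Gaussian $\sqrt n$ laws are known for the different task of concentrating and then recovering entanglement \cite{Kumagai}.

For the two-qubit states of Ref.~\cite{MH}, $\sqrt V=|\sin2\theta\,\log|\tan\theta||$ for every $\phi$. The scheme of that reference spends $2n$ ebits on $n$ pairs and generally disturbs them. Equation~\eqref{eq:iid} replaces this by the optimal multiple of $\sqrt n$, with no disturbance.

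\subsection{Maximally entangled targets and mixed states}\label{sec:max}

For $|\Phi_d\ra$, errors of order $1/K$ are already achieved by known tests \cite{Barnum,Aharonov}. The exact values are as follows (Appendix~\ref{appE}).

\begin{theorem}\label{th:max}
For the target $|\Phi_d\ra$ and $1\le K\le d^2$,
\begin{align}\label{eq:max}
\alpha_K=\frac{d+K}{K(d+1)},\qquad \beta_K=\frac{d^2-K}{K(d^2-1)} .
\end{align}
One test attains both values. Averaged over its outcomes, it leaves every Bell-diagonal state unchanged.
\end{theorem}

For $K\ge2$, the witness of this test is negative exactly when $F>1/d$. For $d=K=2$, the test reduces to the familiar parity measurement of a randomly chosen $XX$, $YY$, or $ZZ$. After a local rotation of the singlet to $|\Phi_2\ra$, it detects the Werner states of Ref.~\cite{MH} over the whole entangled range $p>1/3$, and it preserves them using one ebit.

Theorem~\ref{th:max} also shows that the overhead in Theorem~\ref{th:main} has the right order. Take $K=d$, so that $s_K=0$, and $\delta=1/d^2$. Then $\beta_{K'}\le\delta$ requires $K'>d^2/2$, that is, $K'>K/(2\sqrt\delta)$.

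\section{Conclusion}

We found the meter entanglement needed to detect or verify an arbitrary bipartite pure state while returning it unchanged. The optimal errors are given by partial sums of the Schmidt spectrum, up to a dimension-independent overhead whose logarithmic order is necessary. For many copies, we obtained the leading cost of verification with its exact constant.

The results assume a trusted meter and ideal local operations, and they do not bound the size of the local circuits. The best exponent in the overhead $(4/\delta)^5$ lies between $1/2$ and $5$ and remains open. So do general mixed targets and more than two parties.

\appendix

\section{Nonlocal measurement}\label{appA}

In this Appendix, we derive Eqs.~\eqref{eq:M} and \eqref{eq:Omega}. Step (i) acts on $|ik\ra$ as the sign $t_it_k$. In step (ii), each of the $m$ agreeing outcomes has the Kraus operator $\Pi_h/\sqrt m$, where
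\begin{align}
\Pi_h=\sum_{h(i)=h(k)}|ik\ra\la ik| .
\end{align}
The sign operator and $\Pi_h$ are both the identity on $\mathcal D$.

To copy $s$ in step (iii), Alice adds $s$ to her half of $\mathrm M_2$, measures it, and announces the result $a$. Bob's half is then $|a-s\ra$, which he relabels as $|s\ra$. Every $a$ has amplitude $L^{-1/2}$. In step (iv), every outcome has amplitude $d^{-1/2}$ after the phase correction. Omitting these constants, steps (iii)--(v) act as
\begin{align}
|ii\ra&\mapsto\sum_j\sqrt{P_{ij}/\lambda_i}\,|i,j\ra_A|i,j\ra_B\notag\\
&\mapsto\sum_j\sqrt{P_{ij}/\lambda_i}\,|i\ra_A|jj\ra\notag\\
&\mapsto\sum_j\frac{P_{ij}}{\sqrt{\lambda_i\lambda_j}}|jj\ra .
\end{align}
Each of the $mLd$ passing records thus acts on $\mathcal D$ as $M_P/\sqrt{mLd}$. This proves Eq.~\eqref{eq:M} and identifies the first block of $\Omega$.

Averaging over the signs removes the blocks of $\Omega$ between $\mathcal D$ and $\mathcal D^\perp$, because $\E[t_it_k]=0$ for $i\ne k$. The passing probability is at most that of step (ii), so $\Omega\le\E[\Pi_h]$. On $\mathcal D^\perp$ the right side is $\bm I/m$. This proves Eq.~\eqref{eq:Omega}. By Carath\'eodory's theorem, finitely many couplings suffice to realize the average in its first block.

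\section{Coupling for verification}\label{appB}

In this Appendix, we prove the bound on $\beta_{K'}$ in Eq.~\eqref{eq:upper}. We may assume $s_K+\delta<1$, since otherwise the test that always passes suffices. Set
\begin{align}\label{eq:par}
\varepsilon=s_K+\frac\delta4,\quad\gamma=\frac\delta8,\quad N=\Big\lceil\frac2\delta\ln\frac{4e}\delta\Big\rceil .
\end{align}
A unit vector in $\mathcal D$ orthogonal to $|\psi\ra$ has the form $|v\ra=\sum_i\sqrt{\lambda_i}f_i|ii\ra$, with
\begin{align}\label{eq:f}
\sum_i\lambda_if_i=0,\qquad\sum_i\lambda_i|f_i|^2=1 .
\end{align}
We construct a random coupling of small degree for which the mean of
\begin{align}\label{eq:norm}
\|M_Pv\|^2=\sum_j\frac1{\lambda_j}\Big|\sum_iP_{ij}f_i\Big|^2
\end{align}
is at most $s_K+\delta$ for every such $f$.

\subsection{Removing the light columns}

Let $\pi(j)=\lceil j/K\rceil$. Call $j$ \emph{light} if $\lambda_j<\gamma\lambda_{\pi(j)}/K$, and \emph{heavy} otherwise. Define $P^0_{\pi(j),j}=\lambda_j$ for light $j$, with all other entries zero. Each row of $P^0$ has at most $K$ nonzero entries, and its sum $\ell_i$ is at most $\gamma\lambda_i$.

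It remains to couple the row weights $p_i=\lambda_i-\ell_i$ to the column weights $q_j$, where $q_j=\lambda_j$ for heavy $j$ and $q_j=0$ for light $j$. Both have total weight $\Gamma\ge1-\gamma$. Let
\begin{align}
\bar p_r=\frac1\Gamma\sum_{i\le r}p_i,\qquad\bar q_r=\frac1\Gamma\sum_{j\le r}q_j ,
\end{align}
with $\bar q_r=1$ for $r\ge d$.

Fix $r<d$, and put $a=\sum_{i\le r}\ell_i$ and $b=\sum_{i>r}\ell_i$. These are also the weights of the light columns with $j\le Kr$ and $j>Kr$. Therefore,
\begin{align}
\frac{\bar p_r}{\bar q_{Kr}}&=\frac{\Lambda_r-a}{\Lambda_{Kr}-a}\le\frac{\Lambda_r}{\Lambda_{Kr}},\\
\frac{1-\bar q_{Kr}}{1-\bar p_r}&=\frac{1-\Lambda_{Kr}-b}{1-\Lambda_r-b}\le\frac{1-\Lambda_{Kr}}{1-\Lambda_r}.
\end{align}
The product of the left sides is at most $s_K\le\varepsilon$. Equivalently,
\begin{align}\label{eq:phi}
\bar q_{Kr}\ge\varphi(\bar p_r),\qquad\varphi(x)=\frac{x}{\varepsilon+(1-\varepsilon)x},
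\end{align}
which also holds for $r=d$. The function $\varphi$ is an increasing concave bijection of $[0,1]$.

Partition $(0,1]$ into the intervals $I_i=(\bar p_{i-1},\bar p_i]$, and also into the intervals $J_j=(\bar q_{j-1},\bar q_j]$. Suppose $x\in I_i$, $y\in J_j$, and $y\le\varphi(x)$. Then $j$ is heavy, and Eq.~\eqref{eq:phi} gives $j\le Ki$, so $\pi(j)\le i$. Hence
\begin{align}\label{eq:long}
|J_j|=\frac{\lambda_j}\Gamma\ge\frac{\gamma\lambda_i}{K\Gamma}\ge\frac\gamma K|I_i| .
\end{align}

\subsection{A continuous coupling}

Let $\mathsf x$ and $\mathsf u$ be independent and uniform on $(0,1)$, and set
\begin{align}
\mathsf y=\min\{\varphi(\mathsf x),\ \mathsf u/(1-\varepsilon)\}.
\end{align}
This is one step of the Pareto, or logistic, minification process \cite{Yeh,Arnold}, written in quantile coordinates. We derive the two properties that we need.

With $w(y)=1-(1-\varepsilon)y$, we have
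\begin{align}\label{eq:inv}
\varphi^{-1}(y)=\frac{\varepsilon y}{w(y)},\qquad1-\varphi^{-1}(y)=\frac{1-y}{w(y)} .
\end{align}
The conditional probability of $\mathsf y>y$ is $w(y)$ if $\mathsf x>\varphi^{-1}(y)$, and zero otherwise. Its mean is $1-y$, so $\mathsf y$ is uniform.

Next, let $(Tf)(y)=\E[f(\mathsf x)\,|\,\mathsf y=y]$ on $L^2(0,1)$. The functions $e_y=\bm1_{(y,1]}-(1-y)$ span a dense subspace of the mean-zero functions, and $\la e_y,e_{y'}\ra=y(1-y')$ for $y\le y'$. The conditional probability above gives $T^\dagger e_y=w(y)\,e_{\varphi^{-1}(y)}$. By Eq.~\eqref{eq:inv},
\begin{align}
\la T^\dagger e_y,T^\dagger e_{y'}\ra=\varepsilon\,y(1-y')=\varepsilon\la e_y,e_{y'}\ra .
\end{align}
Both $T$ and $T^\dagger$ preserve the mean. It follows that
\begin{align}\label{eq:T}
\|Tg\|^2\le\varepsilon\|g\|^2\quad\text{for every mean-zero }g .
\end{align}

\subsection{Replacing it by finitely many lines}

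For $a=0,\dots,N$, define
\begin{align}
\xi_a=\varepsilon^{1-a/N},\quad x_a=\frac{\xi_a-\varepsilon}{1-\varepsilon},\quad y_a=\varphi(x_a).
\end{align}
Then $w(y_a)=\varepsilon/\xi_a$. The cells $A_a=(x_{a-1},x_a]$ and $B_a=(y_{a-1},y_a]$ have lengths
\begin{align}
|A_a|=\frac{\xi_a-\xi_{a-1}}{1-\varepsilon},\qquad|B_a|=\frac{\varepsilon|A_a|}{\xi_a\xi_{a-1}} .
\end{align}
From $\varepsilon^{-1/N}-1\ge\ln(1/\varepsilon)/N\ge(1-\varepsilon)/N$ we get $|A_a|\ge\varepsilon/N$.

The probability $Q_{ab}$ that $\mathsf x\in A_a$ and $\mathsf y\in B_b$ vanishes for $b>a$. Otherwise,
\begin{align}
Q_{aa}=\frac{\varepsilon|A_a|}{\xi_{a-1}},\qquad Q_{ab}=(1-\varepsilon)|A_a||B_b|\quad(b<a).
\end{align}
For every $a$, this yields
\begin{align}
\sum_{b\le a}\frac{Q_{ab}^2}{|A_a||B_b|}&\le\varepsilon^{1-1/N}+(1-\varepsilon)^2|A_a|\notag\\
&\le\varepsilon+\frac{1+\ln(1/\varepsilon)}N\le\varepsilon+\frac\delta2 .\label{eq:Q}
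\end{align}
Here we used $\varepsilon^{1-1/N}\le\varepsilon+1/N$, which follows from the inequality of arithmetic and geometric means, and $\xi_a-\xi_{a-1}\le1-\varepsilon^{1/N}\le\ln(1/\varepsilon)/N$.

Give each cell an affine coordinate $u\in(0,1]$. Draw independent uniform shifts $\zeta_{ab}\in[0,1)$ for $b<a$, and set $\zeta_{aa}=0$. In each rectangle $A_a\times B_b$ with $b\le a$, spread the mass $Q_{ab}$ uniformly along the line
\begin{align}
u\mapsto(u,\ u+\zeta_{ab}\bmod1).
\end{align}
For every choice of shifts, the resulting measure $\mu_\zeta$ has uniform marginals. It is supported on $y\le\varphi(x)$. Indeed, the rectangles with $b<a$ lie below the graph of $\varphi$, and for $b=a$ the line is a chord of this concave function.

Our coupling is
\begin{align}
P_{ij}=P^0_{ij}+\Gamma\mu_\zeta(I_i\times J_j).
\end{align}
Its row sums are $\ell_i+p_i=\lambda_i$, and its column sums are $\lambda_j$.

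\subsection{Degree}

Fix a row $i$. The line in $A_a\times B_b$ maps $I_i\cap A_a$ onto at most two intervals, of total length $|I_i\cap A_a||B_b|/|A_a|$. By Eq.~\eqref{eq:long}, every $J_j$ that meets them has length at least $\gamma|I_i|/K$. They therefore meet at most
\begin{align}
4+\frac{K\,|I_i\cap A_a|\,|B_b|}{\gamma\,|I_i|\,|A_a|}
\end{align}
of the $J_j$. Summing over $b\le a$ and adding the entries of $P^0$, we find that the degree is at most
\begin{align}
K+2N(N+1)+\frac{KN}{\gamma\varepsilon}\le277K\delta^{-7/2}.\label{eq:deg}
\end{align}
The last step uses $N\le6\delta^{-3/2}$ and $\gamma\varepsilon\ge\delta^2/32$.

\subsection{Error}

The light columns contribute $\sum_i\ell_i|f_i|^2\le\gamma$ to Eq.~\eqref{eq:norm}.

For the heavy columns, regard $f$ as the function equal to $f_i$ on $I_i$. Then $\Gamma\|f\|^2=\sum_ip_i|f_i|^2\le1$. Let $T_\zeta$ be the conditional expectation for $\mu_\zeta$. In cell coordinates,
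\begin{align}\label{eq:Tz}
(T_\zeta f)_b(u)=\sum_{a\ge b}\frac{Q_{ab}}{|B_b|}\,f_a(u-\zeta_{ab}),
\end{align}
where $f_a$ now denotes the restriction of $f$ to $A_a$, with argument modulo one. A heavy column contributes $\Gamma|\int_{J_j}T_\zeta f|^2/|J_j|$. By the Cauchy--Schwarz inequality, all heavy columns together contribute at most $\Gamma\|T_\zeta f\|^2$.

Write $f=c+g+h$. Here $c$ is constant, $g$ is constant on each cell and has mean zero, and $h$ has mean zero on each cell. These three parts are orthogonal. By Eq.~\eqref{eq:Tz}, their images are of the same three kinds with respect to the cells $B_b$, so the images are orthogonal too.

For the first part, Eq.~\eqref{eq:f} gives $\Gamma c=-\sum_i\ell_if_i$. Thus $\Gamma|c|^2\le\gamma^2/\Gamma\le\gamma$.

For the second part, $T_\zeta g$ is the average of $Tg$ over each cell $B_b$. Equation~\eqref{eq:T} gives $\|T_\zeta g\|^2\le\varepsilon\|g\|^2$.

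For the third part, expand the square of Eq.~\eqref{eq:Tz}. Each cross term contains an independent uniform shift of a mean-zero function, so its mean vanishes. Equation~\eqref{eq:Q} then gives
\begin{align}
\E\|T_\zeta h\|^2=\sum_{b\le a}\frac{Q_{ab}^2}{|A_a||B_b|}\int_{A_a}|h|^2\le\Big(\varepsilon+\frac\delta2\Big)\|h\|^2 .
\end{align}
Adding the contributions, we obtain
\begin{align}
\E\|M_Pv\|^2\le2\gamma+\varepsilon+\frac\delta2=s_K+\delta .
\end{align}
With $m=\lceil1/\delta\rceil$, Eq.~\eqref{eq:Omega} gives $\beta\le s_K+\delta$. By Eq.~\eqref{eq:deg}, the meter rank is at most $554K\delta^{-9/2}\le(4/\delta)^5K$.

\section{Coupling for detection}\label{appC}

In this Appendix, we prove the bound on $\alpha_{K'}$ in Eq.~\eqref{eq:upper}. Let $L_0=K\lceil16/\delta^2\rceil$ and $m=\lceil2/\delta\rceil$. Draw $R$ uniformly from $\{L_0,\dots,2L_0-1\}$. Partition the indices into the block $\{1,\dots,R\}$, followed by consecutive blocks of length $L_0$, all truncated at $d$. Use the coupling \eqref{eq:block}. Its degree is below $2L_0$, so the meter rank is at most $102K/\delta^3\le(4/\delta)^5K$.

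Since $M_P$ is a projector, $\la ii|\Omega|ii\ra=\E[\lambda_i/\lambda(B)]$, where $B$ is the block containing $i$. In the first block, this ratio is at most $\lambda_1/\Lambda_K$. At position $t$ of a later block, it is at most $1/t$. Each position $t$ occurs for at most one value of $R$. Hence
\begin{align}
\la ii|\Omega|ii\ra\le\frac{\lambda_1}{\Lambda_K}+\frac{1+\ln L_0}{L_0}\le\frac{\lambda_1}{\Lambda_K}+\frac\delta2 ,
\end{align}
using $1+\ln L_0\le2\sqrt{L_0}$.

The component in $\mathcal D$ of a product unit vector $|a\ra|b\ra$ is $\sum_ia_ib_i|ii\ra$, with $\sum_i|a_ib_i|\le1$. By the triangle inequality, it contributes at most $\max_i\la ii|\Omega|ii\ra$ to the passing probability. The component in $\mathcal D^\perp$ contributes at most $1/m\le\delta/2$. Mixtures of product states obey the same bound, so $\alpha\le\lambda_1/\Lambda_K+\delta$.

\section{Many-copy case}\label{appD}

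In this Appendix, $\Lambda_r$ and $s_K$ refer to $|\psi\ra^{\otimes n}$, whose ordered squared Schmidt coefficients are $\mu_1\ge\mu_2\ge\cdots$. Put $\sigma=\sqrt{nV}$, fix $t>0$, and let $K=2^{\lceil t\sigma\rceil}$. We show that
\begin{align}\label{eq:lim}
\lim_{n\to\infty}s_K=\Big[\frac{\cN(-t/2)}{\cN(t/2)}\Big]^2 .
\end{align}
The right side decreases strictly in $t$ and equals $\epsilon$ at $t=2\cN^{-1}[1/(1+\sqrt\epsilon)]$. For smaller $t$, Eq.~\eqref{eq:lower} excludes $\beta\le\epsilon$ when $n$ is large. For larger $t$, Eq.~\eqref{eq:upper} with a small fixed $\delta$ achieves it at cost $t\sigma+O(1)$. Thus Eq.~\eqref{eq:lim} implies Eq.~\eqref{eq:iid}.

Write $\log r=nH+z\sigma$. The maximum in Eq.~\eqref{eq:s} runs over all $r$, so we must also control the far tails.

\subsection{Central range}

Let $S=-\log\mu_i$, with $i$ drawn from $\mu$. It is a sum of $n$ independent, identically distributed, bounded variables, with mean $nH$ and variance $\sigma^2$. For $u>0$,
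\begin{align}\label{eq:sand}
\Pr[S\le\log r]\le\Lambda_r\le\Pr[S\le\log r+u]+2^{-u}.
\end{align}
The first inequality holds because $i\mu_i\le1$. The second holds because the indices $i\le r$ with $\mu_i<2^{-u}/r$ weigh at most $2^{-u}$ in total.

Cram\'er's theorem \cite{Petrov} states that $\Pr[S\le nH+z\sigma]/\cN(z)$ and $\Pr[S>nH+z\sigma]/\cN(-z)$ tend to one, uniformly for $|z|=o(n^{1/6})$. Take $u=n^{1/3}$ and $|z|\le2n^{1/8}$. A shift of $z$ by $O(n^{-1/6})$ changes $\cN(\pm z)$ by a factor $1+o(1)$, and $2^{-u}=o(\cN(-|z|))$. Equation~\eqref{eq:sand} then gives, uniformly,
\begin{align}
\Lambda_r\sim\cN(z),\qquad1-\Lambda_r\sim\cN(-z).
\end{align}

For $|z|\le n^{1/8}$, the term in Eq.~\eqref{eq:s} is therefore $[1+o(1)]\,e^{\omega(z)-\omega(z+t)}$, where $\omega(z)=\ln[\cN(z)/\cN(-z)]$. We have $\omega'(z)=k(z)+k(-z)$, where $k(z)=\cN'(z)/\cN(-z)$ is the reciprocal of Mills' ratio, a convex function \cite{Sampford}. So $\omega'$ is even and convex, and its integral over $[z,z+t]$ is smallest at $z=-t/2$. Some $r$ has $z=-t/2+o(1)$. The maximum over the central range thus tends to the right side of Eq.~\eqref{eq:lim}.

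\subsection{Tails}

For a distribution $q$ on $\{1,\dots,d\}$, let $H(q)$ be its entropy and $D(q)$ its relative entropy to $\lambda$. The sum $\cL(q)=H(q)+D(q)$ is linear in $q$, with $\cL(\lambda)=H$. Pinsker's inequality gives
\begin{align}\label{eq:pinsker}
D(q)\ge c\,[\cL(q)-H]^2 .
\end{align}
Here and below, $c$ denotes positive constants that depend only on $\lambda$.

We use standard facts on types \cite{Cover}. There are at most $(n+1)^d$ of them. The class of type $q$ has $2^{nH(q)+O(\log n)}$ strings, each of weight $2^{-n\cL(q)}$. Rounding a distribution to a nearest type changes $nH(q)$ and $n\cL(q)$ by $O(\log n)$.

First let $z<-n^{1/8}$, and put $x=(\log r)/n$. The quantity $\Lambda_r$ lies between the maximum and the sum, over all classes, of the weight of at most $r$ strings from that class. Hence $\log\Lambda_r=-ng(x)+O(\log n)$, where
\begin{align}
g(x)=\min_q\max\{D(q),\ \cL(q)-x\}.
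\end{align}
The function $g$ is convex, and $g(H)=0$. For $0\le x\le H$, every $q$ satisfies $|\cL(q)-H|\ge(H-x)/2$ or $\cL(q)-x\ge(H-x)/2$. With Eq.~\eqref{eq:pinsker}, this gives $g(x)\ge c(H-x)^2$. For large $n$ we have $\kappa=(\log K)/n\le H-x$, and convexity gives $g(x)-g(x+\kappa)\ge\kappa g(x)/(H-x)$. Therefore,
\begin{align}
\log\frac{\Lambda_{Kr}}{\Lambda_r}\ge c\,tVn^{1/8}-O(\log n).
\end{align}
The term in Eq.~\eqref{eq:s} is at most $\Lambda_r/\Lambda_{Kr}$, so it tends to zero uniformly.

Now let $z>n^{1/8}$. We may assume $\Lambda_{Kr}<1$, since otherwise the term vanishes. The classes with at most $Kr/(n+1)^d$ strings contain at most $Kr$ strings in total. Thus $1-\Lambda_{Kr}$ is at most the weight of the other classes, and some type $q$ satisfies
\begin{align}
nH(q)&\ge\log(Kr)-O(\log n),\\
1-\Lambda_{Kr}&\le2^{-nD(q)+O(\log n)} .
\end{align}
Put $q'=(1-\tau)q+\tau\lambda$, where
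\begin{align}
\tau=\frac{\log K}{2n[H(q)-H]}\in(0,1).
\end{align}
Concavity of the entropy gives $nH(q')\ge\log r+\frac12\log K-O(\log n)$. For large $n$, a nearest type class to $q'$ has at least $2r$ strings, so at least half of its weight lies outside the top $r$ strings. Since $D(q')\le(1-\tau)D(q)$, we obtain
\begin{align}
\log\frac{1-\Lambda_r}{1-\Lambda_{Kr}}&\ge n\tau D(q)-O(\log n)\notag\\
&\ge c\,tVn^{1/8}-O(\log n).
\end{align}
The last step uses Eq.~\eqref{eq:pinsker} and $\cL(q)\ge H(q)$. The term in Eq.~\eqref{eq:s} is at most $(1-\Lambda_{Kr})/(1-\Lambda_r)$, so it again tends to zero uniformly. This proves Eq.~\eqref{eq:lim}.

\subsection{Imperfect protection}

Only the lower bound has to be extended. Write $|\Psi\ra=|\psi\ra^{\otimes n}$, and suppose $\la\Psi|\cE(\Psi)|\Psi\ra\ge1-\eta$. Then $M_\nu|\Psi\ra=c_\nu|\Psi\ra+|w_\nu\ra$, with $\sum_\nu|c_\nu|^2\le1$ and $\sum_\nu\|w_\nu\|^2\le\eta$. Moreover, $\|(\bm I-\Omega)\Psi\|\le\sqrt\eta$.

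Let $|v\ra=\sum_{i\le r}\sqrt{\mu_i}|ii\ra$. Each $M_\nu|v\ra$ has Schmidt rank at most $Kr$, so the Cauchy--Schwarz inequality gives
\begin{align}
\Lambda_r-\sqrt\eta&\le|\la\Psi|\Omega|v\ra|\notag\\
&\le\big(\sqrt{\Lambda_{Kr}}+\sqrt\eta\big)\sqrt{\la v|\Omega|v\ra}.
\end{align}
Splitting $|v\ra$ along $|\Psi\ra$ and its complement gives
\begin{align}
\la v|\Omega|v\ra\le\Lambda_r^2+\beta\Lambda_r(1-\Lambda_r)+2\sqrt\eta .
\end{align}
Choose $z\to-t/2$, so that $\Lambda_r\to\cN(-t/2)$ and $\Lambda_{Kr}\to\cN(t/2)$. If $\eta\to0$, these two inequalities show that $\liminf\beta$ is at least the right side of Eq.~\eqref{eq:lim}. This completes the proof of Theorem~\ref{th:iid}.

\section{Maximally entangled targets}\label{appE}

In this Appendix, we prove Theorem~\ref{th:max}. The lower bound rests on a trace estimate similar to that of Ref.~\cite{Lim}. By Eq.~\eqref{eq:rank}, each $M_\nu$ has an operator Schmidt decomposition $\sum_{k\le K}a_kA_k\otimes B_k$, with Hilbert--Schmidt orthonormal factors. Since $|\la\Phi_d|A_k\otimes B_k|\Phi_d\ra|=|\Tr[A_kB_k^T]|/d\le1/d$,
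\begin{align}
|c_\nu|^2\le\frac1{d^2}\Big(\sum_ka_k\Big)^2\le\frac K{d^2}\Tr[M_\nu^\dagger M_\nu].
\end{align}
Summing over $\nu$ gives $\Tr\,\Omega\ge d^2/K$. The bound on $\beta$ follows from $\Tr\,\Omega\le1+\beta(d^2-1)$. The bound on $\alpha$ follows by testing the separable state $(\bm I+d\,\Phi_d)/[d(d+1)]$, which is the Haar average of $|a\ra|a^*\ra$.

To attain both bounds, we use the controlled-unitary test of Ref.~\cite{Aharonov} with a uniformly random set $\{W_s\}$ of $K$ distinct Weyl operators. Controlled on their halves of $|\Phi_K\ra$, Alice applies $W_s$ and Bob applies $W_s^*$. They measure the meter in conjugate Fourier bases, and pass if the outcomes $a$ and $b$ agree. The Kraus operators are
\begin{align}
K^{-3/2}\sum_se^{2\pi i(b-a)s/K}\,W_s\otimes W_s^* .
\end{align}
They are all diagonal in the Bell basis, so every Bell-diagonal state is preserved on average. The target passes with certainty.

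On any other Bell state, the eigenvalue of $W_s\otimes W_s^*$ is a nontrivial character $\chi$ of $\mathbb Z_d^2$. Sampling without replacement gives $\E[\chi(s)\chi(s')^*]=-1/(d^2-1)$ for $s\ne s'$. The passing probability is therefore
\begin{align}
\E\Big|\frac1K\sum_s\chi(s)\Big|^2=\frac1K\Big(1-\frac{K-1}{d^2-1}\Big),
\end{align}
which is the value of $\beta_K$ in Eq.~\eqref{eq:max}. Thus $\Omega=\Phi_d+\beta_K(\bm I-\Phi_d)$. The largest fidelity of a separable state is $1/d$, so $\alpha=1/d+\beta_K(1-1/d)=(d+K)/[K(d+1)]$.

\begin{thebibliography}{99}
\bibitem{Guhne} O. G\"uhne and G. T\'oth, Entanglement detection, Phys. Rep. \textbf{474}, 1 (2009).
\bibitem{Pallister} S. Pallister, N. Linden, and A. Montanaro, Optimal verification of entangled states with local measurements, Phys. Rev. Lett. \textbf{120}, 170502 (2018).
\bibitem{Li} Z. Li, Y.-G. Han, and H. Zhu, Efficient verification of bipartite pure states, arXiv:1901.09783.
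\bibitem{Yu} X.-D. Yu, J. Shang, and O. G\"uhne, Optimal verification of general bipartite pure states, arXiv:1901.09856.
\bibitem{Liu} Y.-C. Liu, J. Shang, R. Han, and X. Zhang, Universally optimal verification of entangled states with nondemolition measurements, arXiv:2005.01106.
\bibitem{MH} H. Matsunaga and L. B. Ho, Detecting and protecting entanglement through nonlocality, variational entanglement witness, and nonlocal measurements, arXiv:2409.10852.
\bibitem{Ambainis} A. Ambainis and K. Yang, Extracting quantum entanglement (general entanglement purification protocols), arXiv:quant-ph/0110011; conference version with A. Smith, in Proc. IEEE CCC (2002).
\bibitem{Barnum} H. Barnum, C. Cr\'epeau, D. Gottesman, A. Smith, and A. Tapp, Authentication of quantum messages, in Proc. IEEE FOCS (2002).
\bibitem{Aharonov} D. Aharonov, A. W. Harrow, Z. Landau, D. Nagaj, M. Szegedy, and U. Vazirani, Local tests of global entanglement and a counterexample to the generalized area law, in Proc. IEEE FOCS (2014).
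\bibitem{Miguel} J. Miguel-Ramiro, F. Riera-S\`abat, and W. D\"ur, Collective operations can exponentially enhance quantum state verification, arXiv:2201.01782.
\bibitem{Riera} F. Riera-S\`abat, J. Miguel-Ramiro, and W. D\"ur, Nondestructive verification of entangled states via fidelity witnessing, arXiv:2209.06849.
\bibitem{Lim} Y. Lim, M. Hhan, and H. Kwon, Trade-off between information gain and disturbance in local discrimination of entangled quantum states, arXiv:2308.16032.
\bibitem{Bilash} B. Bilash \emph{et al.}, Nondestructive discrimination of Bell states between distant parties, arXiv:2309.00869.
\bibitem{Das} S. Das, T. Paul, M. Patra, A. Bhunia, and R. Rahaman, Inequivalent quantum resources from multipartite state discrimination, arXiv:2610.10143.
\bibitem{HL} A. W. Harrow and D. W. Leung, A communication-efficient nonlocal measurement with application to communication complexity and bipartite gate capacities, arXiv:0803.3066.
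\bibitem{AHS} A. Anshu, A. W. Harrow, and M. Soleimanifar, From communication complexity to an entanglement spread area law in the ground state of gapped local Hamiltonians, arXiv:2004.15009.
\bibitem{HW} P. Hayden and A. Winter, Communication cost of entanglement transformations, Phys. Rev. A \textbf{67}, 012326 (2003).
\bibitem{CH} M. Coudron and A. W. Harrow, Universality of EPR pairs in entanglement-assisted communication complexity, and the communication cost of state conversion, in Proc. CCC (2019).
\bibitem{ALV} I. Arad, Z. Landau, and U. Vazirani, Improved one-dimensional area law for frustration-free systems, Phys. Rev. B \textbf{85}, 195145 (2012).
\bibitem{Eisert} J. Eisert, K. Jacobs, P. Papadopoulos, and M. B. Plenio, Optimal local implementation of nonlocal quantum gates, Phys. Rev. A \textbf{62}, 052317 (2000).
\bibitem{Szegedy} M. Szegedy, Quantum speed-up of Markov chain based algorithms, in Proc. IEEE FOCS (2004).
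\bibitem{Kumagai} W. Kumagai and M. Hayashi, Entanglement concentration is irreversible, Phys. Rev. Lett. \textbf{111}, 130407 (2013).
\bibitem{Yeh} H.-C. Yeh, B. C. Arnold, and C. A. Robertson, Pareto processes, J. Appl. Probab. \textbf{25}, 291 (1988).
\bibitem{Arnold} B. C. Arnold and C. A. Robertson, Autoregressive logistic processes, J. Appl. Probab. \textbf{26}, 524 (1989).
\bibitem{Petrov} V. V. Petrov, \emph{Sums of Independent Random Variables} (Springer, 1975), Chap.~VIII.
\bibitem{Sampford} M. R. Sampford, Some inequalities on Mill's ratio and related functions, Ann. Math. Stat. \textbf{24}, 130 (1953).
\bibitem{Cover} T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}, 2nd ed. (Wiley, 2006), Chap.~11.
\end{thebibliography}

\end{document}
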